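\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,cite}
\usepackage{hyperref}

\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ais}{ai-semiring}
\newcommand{\infb}{inherently nonfinitely based}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}_2^1}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\pq}{\preccurlyeq}

\numberwithin{equation}{section}

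\begin{document}

\title{Finite Inherently Nonfinitely Based Ai-Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite additively idempotent semiring is inherently nonfinitely based if and only if every Zimin word is minimal for it. The `if' part is a recent theorem of Ren, Yue, and Zhou; we supply the converse. It follows that the Eilenberg--Sch\"utzenberger question has an affirmative answer for additively idempotent semirings. When all subgroups are trivial, the criterion amounts to the presence of the six-element Brandt semiring in the generated variety, and so is decidable. This simplification fails in general: we exhibit two finite semirings that are not inherently nonfinitely based, while their direct product is.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An algebra is \emph{finitely based} if its identities all follow from finitely many of them. The variety generated by a finite algebra is \emph{locally finite}, meaning that its finitely generated members are finite. A finite algebra is \emph{\infb} if no finitely based locally finite variety contains it. Such an algebra denies a finite basis to every finite algebra in whose variety it appears.

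The \infb{} finite semigroups were described by Sapir \cite{Sa87a,Sa87b} in terms of the \emph{Zimin words}
\[
\bz_1:=x_1,\qquad \bz_{n+1}:=\bz_nx_{n+1}\bz_n.
\]
They are the finite semigroups that satisfy no identity $\bz_n\approx\bw$ with $\bw\ne\bz_n$.

We solve the corresponding problem for \emph{additively idempotent semirings}, or \emph{\ais{}s}. These are the algebras $\mS=(S;\,+,\cdot)$ in which $+$ is a semilattice operation, while $\cdot$ is associative and distributes over $+$ on both sides. The rule $s\leqslant t\iff s+t=t$ defines an order compatible with both operations. We write $\bu\pq\bv$ for the identity $\bu+\bv\approx\bv$. A word $\bv$ is \emph{minimal} for $\mS$ if $\mS$ satisfies $\bu\pq\bv$ for no word $\bu\ne\bv$.

The search for a semiring version of Sapir's theorem was started by Dolinka~\cite{Do09}. In the form given by Dolinka, Gusev, and Volkov \cite{DGV}, his sufficient condition requires all Zimin words to be both minimal and maximal. Ren, Yue, and Zhou \cite{RYZ} have recently shown that minimality alone is enough.

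Much less was known about necessary conditions. The multiplicative reduct of an \infb{} \ais{} is \infb{} \cite[Theorem~2.11]{JRZ}. Certain shapes of the order, such as chains, are excluded in \cite{RYZ}. That paper also shows that the six-element semiring $\overline{\mathcal A_2^1}$ of order-preserving maps of a 3-element chain fixing its bottom is not \infb, although its multiplicative reduct is. Thus the problem does not reduce to the one for semigroups.

Our main result (Theorem~\ref{thm:main}) is that minimality of all Zimin words is necessary for every finite \ais. As a consequence, a finite \ais{} whose pseudovariety is defined by finitely many identities is finitely based (Corollary~\ref{cor:ES}). This answers, for \ais{}s, a question of Eilenberg and Sch\"utzenberger \cite{ES76}.

The method comes from Gusev and Volkov's work on Catalan semirings \cite{GV}. They \emph{linearize} an inequality by substituting sums for its variables and keeping a single summand on the lower side \cite[Subsection~3.4]{GV}; the device is also used for residuated lattices \cite{GJ13}. They then rewrite a long product as a sum of products with idempotent factors \cite[Subsection~4.3]{GV}, by means of the identity
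\begin{equation}\label{eq:GV}
x_1\cdots x_{n-1}\approx\sum_{i=1}^{n-1}x_1\cdots x_{i-1}x_i^nx_{i+1}\cdots x_{n-1}.
\end{equation}
We show that a single non-minimal Zimin word makes both tools available in an arbitrary finite \ais.

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:tools} develops the two tools. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:aperiodic} turns it into a decidable criterion for semirings with trivial subgroups, and Section~\ref{sec:product} shows what changes when subgroups are present. Section~\ref{sec:conclusion} lists some questions that we leave open.

\section{Preliminaries}
\label{sec:prelim}

We refer to \cite{BS81} for universal algebra and to \cite{Ho95} for Green's relations $\mathscr H$ and $\mathscr J$. The terms `idempotent', `subsemigroup', `subgroup', and `ideal' refer to multiplication. A \emph{submonoid} is a subsemigroup that has an identity element of its own. Throughout, $\mS=(S;\,+,\cdot)$ is a finite \ais, $h:=|S|$, and $\omega\ge2$ is an integer such that $\mS$ satisfies $x^{2\omega}\approx x^\omega$.

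\subsection{Words and identities}
Words are nonempty unless stated otherwise. A \emph{factor} of a word is contiguous, whereas a \emph{subword} may be scattered. A \emph{polynomial} is a finite nonempty sum of words. Maps are written on the right.

We denote by $\var\mS$ the variety generated by $\mS$, and by $\var^{(\ell)}\mS$ the variety of \ais{}s defined by the identities of $\mS$ in at most $\ell$ variables. The latter is finitely based by Birkhoff's theorem \cite[Theorem~V.4.2]{BS81}. Its $\ell$-generated members lie in $\var\mS$ and hence are finite.

For a possibly empty word $\bw$ in $x_1,\dots,x_n$ and for $i\ge1$, put
\[
\bw^{[i]}:=\bw(\bz_ix_{i+1},\dots,\bz_ix_{i+n})\,\bz_i.
\]
The map $\bw\mapsto\bw^{[i]}$ is injective, and $\bz_n^{[i]}=\bz_{i+n}$. We also need the unavoidability of Zimin words \cite{Zi82}: given $n$ and a finite alphabet, every sufficiently long word over that alphabet has a factor of the form $\bz_n(\bv_1,\dots,\bv_n)$.

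\subsection{Local inequalities}
If $f$ is an idempotent of an \ais{} $\mA=(A;\,+,\cdot)$, then $fAf$ is a subsemiring with identity element $f$. An inequality, in which we now allow the empty word, \emph{holds locally} in $\mA$ if it holds in each $fAf$, the empty word being evaluated as $f$. Deleting a variable preserves local validity.

Local validity in $\mS$ is expressed by an ordinary inequality: replace each variable $x$ with $t^\omega xt^\omega$ and the empty word with $t^\omega$, where $t$ is a new variable. Hence an inequality in fewer than $\ell$ variables that holds locally in $\mS$ holds locally throughout $\var^{(\ell)}\mS$.

A \emph{variant} of $\bz_n$ is a possibly empty word obtained by replacing each occurrence of $x_1$ in $\bz_n$ with a power $x_1^k$, where $k\ge0$ may depend on the occurrence. It is \emph{proper} if it differs from $\bz_n$, that is, if some exponent differs from~1.

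\begin{lemma}\label{lem:local}
\emph{(i)} If $\bw$ is a possibly empty word in $x_1,\dots,x_n$ and $\bw\pq\bz_n$ holds locally in $\mS$, then $\mS$ satisfies $\bw^{[i]}\pq\bz_{i+n}$ for all $i>h$.

\emph{(ii)} Some Zimin word is not minimal for $\mS$ if and only if $\bw\pq\bz_n$ holds locally in $\mS$ for some $n$ and some proper variant $\bw$ of $\bz_n$.
\end{lemma}

\begin{proof}
(i) Under any substitution $\varphi$, two nonempty prefixes of $\bz_i$ have equal values. Hence $\bz_i\varphi=pfq$ for an idempotent $f$ and some $p,q\in S^1$. Put $a_j:=fq(x_{i+j}\varphi)pf\in fSf$. Then
\[
\bw^{[i]}\varphi=p\,\bw(a_1,\dots,a_n)\,q\leqslant p\,\bz_n(a_1,\dots,a_n)\,q=\bz_{i+n}\varphi.
\]

(ii) The `if' part follows from (i). Conversely, let $\mS$ satisfy $\bw\pq\bz_n$ with $\bw\ne\bz_n$. Substituting $x_1^2$ for all variables other than $x_1,\dots,x_n$ keeps the two sides different. So there is a possibly empty word $\bw\ne\bz_n$ in $x_1,\dots,x_n$ such that $\bw\pq\bz_n$ holds locally; choose it with $n$ least. If $n=1$, then $\bw$ is a variant. If $n>1$, deleting $x_1$ and lowering all indices turns $\bz_n$ into $\bz_{n-1}$. By the choice of $n$, it turns $\bw$ into $\bz_{n-1}$ as well, and again $\bw$ is a variant.
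\end{proof}

\subsection{Facts about semigroups}
We use the following standard facts.

\begin{itemize}
\item[(S1)] (Brown \cite{Br71}.) A semigroup is locally finite if it has a homomorphism onto a locally finite semigroup under which the preimage of each idempotent is locally finite. Taking Rees quotients, we see that a semigroup with a locally finite ideal $I$ is locally finite if the complement of $I$ is finite or lies in a locally finite subsemigroup. Hence any union of locally finite ideals is locally finite.
\item[(S2)] If $e$ is an idempotent of a semigroup $T$ and $eTe$ is locally finite, then so is $TeT$. Indeed, a product of elements $p_ieq_i$ can be regrouped so that its inner factors are of the form $eq_ip_je$.
\item[(S3)] The finite sums of elements of a locally finite subsemigroup of an \ais{} form a locally finite subsemiring.
\item[(S4)] If $zaz\mathrel{\mathscr J}z$ in a finite semigroup, then $zaz\mathrel{\mathscr H}z$, and right multiplication by $az$ permutes the $\mathscr H$-class of $z$ (stability and Green's lemma).
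\item[(S5)] In a finite \ais, $a\leqslant b$ and $a\mathrel{\mathscr H}b$ imply $a=b$. Indeed, $b=at$, where right multiplication by $t$ permutes the $\mathscr H$-class of $a$. Hence $a\leqslant at\leqslant at^2\leqslant\dots\leqslant at^k=a$ for some $k\ge1$.
\end{itemize}

\section{Consequences of a non-minimal Zimin word}
\label{sec:tools}

In this section we assume that some Zimin word is not minimal for $\mS$.

\subsection{Producing powers}
We first put a high power below a Zimin word, much as in Sapir's treatment of nil-semigroups \cite{Sa87a}.

\begin{lemma}\label{lem:power}
For some $n$ there is a word $\bw$ in $x_1,\dots,x_n$ with the factor $x_1^\omega$ such that $\bw\pq\bz_n$ holds locally in $\mS$.
\end{lemma}

\begin{proof}
All inequalities in this proof are local. Lemma~\ref{lem:local} gives $\bv\pq\bz_m$ for a proper variant $\bv$. If $x_1^2$ is not a factor of $\bv$, then some exponent is~0. In that case, substitute $x_2$ for $x_1$ and $x_1x_{j+1}x_1$ for $x_j$ with $j\ge2$, and multiply by $x_1$ on both sides. The upper side becomes $\bz_{m+1}$, and the lower side acquires the factor $x_1^2$. So we may assume that $\bv\pq\bz_m$, where $\bv$ is a word in $x_1,\dots,x_m$ with the factor $x_1^2$.

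Now suppose that $\bp x_1^k\bs\pq\bz_n$, where $k\ge1$ and $\bp,\bs$ are possibly empty words in $x_1,\dots,x_n$. In $\bv\pq\bz_m$, substitute $x_1^k$ for $x_1$ and $\bs x_{n+j-1}\bp$ for $x_j$ with $j\ge2$. Then multiply by $\bp$ on the left and by $\bs$ on the right. The lower side has the factor $x_1^{2k}$, and the upper side is
\[
\bz_m(\bp x_1^k\bs,x_{n+1},\dots,x_{n+m-1})\pq\bz_m(\bz_n,x_{n+1},\dots,x_{n+m-1})=\bz_{n+m-1}.
\]
Thus the exponent can be doubled as often as we wish.
\end{proof}

Fix such $n$ and $\bw$, and put $\bu(x,y):=\bw(x,y,\dots,y)$. The word $\bu$ has the factor $x^2$, and for some $m\ge0$ the inequality
\begin{equation}\label{eq:u}
\bu(x,y)\pq x(yx)^m
\end{equation}
holds locally in $\mS$.

\subsection{Linearization}
Call a word in $x,y$ \emph{alternating} if neither $x^2$ nor $y^2$ is among its factors. The next lemma applies to \eqref{eq:u}; we state it in a form that also covers Section~\ref{sec:aperiodic}.

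\begin{lemma}\label{lem:linear}
Let $M$ be an \ais{} with identity element $1$. Suppose that $M$ satisfies an inequality $\bv\pq\mathbf V$ in $x,y$, where the word $\bv$ has the factor $x^2$ and all summands of\/ $\mathbf V$ are alternating. Let $e,a,b,s,t\in M$ and $e^2=e$.

\emph{(i)} If $ese\leqslant e$ and $ete\leqslant e$, then $este\leqslant e$.

\emph{(ii)} If $eabe=e$, $esbe\leqslant e$, and $eate\leqslant e$, then $este\leqslant e$.
\end{lemma}

\begin{proof}
(i) Substitute $1+s+t$ for $x$ and $e$ for $y$, and multiply by $e$ on both sides. Since $e(1+s+t)e=e$, the upper side becomes $e$. Expand the lower side, choosing $s$ and $t$ in one factor $x^2$ and choosing $1$ for every other occurrence of $x$. This summand equals $este$.

(ii) The element $f:=bea$ is idempotent, and
\[
f(bes)f=b(esbe)a\leqslant f,\qquad f(tea)f=b(eate)a\leqslant f.
\]
By (i), $bestea=f(bes)(tea)f\leqslant bea$. Multiply by $ea$ on the left and by $be$ on the right.
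\end{proof}

\subsection{Two expansions}
The following lemmas are our counterparts of \eqref{eq:GV}. In each of them, no summand exceeds the element being expanded, and one summand attains it because a chain in $S$ cannot descend for long.

\begin{lemma}\label{lem:expand1}
Let $N:=h+1+hn$. Then $\mS$ satisfies an identity $\bz_N\approx\mathbf W$ in $x_1,\dots,x_N$ such that every summand of\/ $\mathbf W$ has the $\omega$-th power of a word as a factor.
\end{lemma}

\begin{proof}
For $h<i\le N-n$, write $\bz_N=\bz_{i+n}\bs_i$ with $\bs_i$ possibly empty, and put $\mathbf W:=\sum_i\bw^{[i]}\bs_i$. The $i$-th summand has the factor $(\bz_ix_{i+1})^\omega$, and $\mathbf W\pq\bz_N$ by Lemma~\ref{lem:local}(i).

Take a substitution $\varphi$. The $h+1$ elements $\bz_i\varphi$ with $i=h+1,h+1+n,\dots,N$ descend in the $\mathscr J$-order. Hence $z:=\bz_i\varphi$ is $\mathscr J$-related to $\bz_{i+n}\varphi$ for some $h<i\le N-n$. For $j=1,\dots,n$, the word $\bz_ix_{i+j}\bz_i$ is a factor of $\bz_{i+n}$. By (S4), right multiplication by $(x_{i+j}\varphi)z$ permutes the $\mathscr H$-class of $z$. So both $\bw^{[i]}\varphi$ and $\bz_{i+n}\varphi$ lie in this class, and they are equal by (S5). Therefore $\bz_N\varphi\leqslant\mathbf W\varphi$.
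\end{proof}

Define $\bc(p,q,r):=\bigl(pq\,\bu(rp,q)\,qr\bigr)^\omega$. Since $\bu$ has the factor $x^2$, the word $\bc(p,q,r)$ has the factor $pr$.

\begin{lemma}\label{lem:expand2}
Let $\mA\in\var^{(3h+1)}\mS$, and let $e_0,\dots,e_h$ be idempotents of $\mA$ such that $e_i=p_iq_ir_i$ with $p_i,q_i,r_i\in e_{i-1}Ae_{i-1}$ for $i=1,\dots,h$. Then
\[
e_h=\sum_{i=1}^he_h\,\bc(p_i,q_i,r_i)\,e_h.
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:u} in $e_{i-1}Ae_{i-1}$ gives $p_iq_i\,\bu(r_ip_i,q_i)\,q_ir_i\leqslant(p_iq_ir_i)^{m+2}=e_i$. So the $i$-th summand is at most $e_he_ie_h=e_h$.

For the opposite inequality, treat $e_0$ and all $p_i,q_i,r_i$ as variables. Put $\be_0:=e_0^\omega$ and, inductively,
\[
\be_i:=(\bar p_i\bar q_i\bar r_i)^\omega,\qquad \bc_i:=\bc(\bar p_i,\bar q_i,\bar r_i),
\]
where the bar means multiplication by $\be_{i-1}$ on both sides. It suffices to verify in $\mS$ the inequality $\be_h\pq\sum_i\be_h\bc_i\be_h$, which has $3h+1$ variables. Under a substitution $\varphi$, the elements $\be_0\varphi,\dots,\be_h\varphi$ descend in the natural order of idempotents. Hence $\be_{i-1}\varphi=\be_i\varphi=:f$ for some $i$. The values of $\bar p_i,\bar q_i,\bar r_i$ are then units of the finite monoid $fSf$. So $\bc_i\varphi$ is an idempotent unit, that is, $\bc_i\varphi=f$, and the $i$-th summand has the value $\be_h\varphi$.
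\end{proof}

\section{The characterization}
\label{sec:main}

\subsection{Statement}
\begin{theorem}\label{thm:main}
A finite \ais{} is \infb{} if and only if every Zimin word is minimal for it.
\end{theorem}

For a set $L$ of words closed under taking nonempty factors, let $\mF(L)$ be the following \ais{} on $L\cup\{0\}$. The product of two words is their concatenation if the latter lies in $L$; all other products, and all sums of two distinct elements, equal~$0$. The `if' part of Theorem~\ref{thm:main} is immediate from the next result of Ren, Yue, and Zhou.

\begin{proposition}[{\cite[Theorem~1.1 and its proof]{RYZ}}]\label{prop:RYZ}
If every Zimin word is minimal for $\mS$, then for each $\ell$ there is an infinite factor-closed set $L$ of words over a finite alphabet such that $\mF(L)\in\var^{(\ell)}\mS$.
\end{proposition}

The `only if' part is our task. It follows from the next statement.

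\begin{proposition}\label{prop:lf}
If some Zimin word is not minimal for $\mS$, then $\var^{(\ell)}\mS$ is locally finite for all sufficiently large $\ell$.
\end{proposition}

The proof occupies Subsections~\ref{subsec:ideals} and~\ref{subsec:descent}, where we keep the notation of Section~\ref{sec:tools}. Let $\mathfrak G$ be the group variety generated by the subgroups of $\mS$. It is locally finite, and it has a finite identity basis by the Oates--Powell theorem \cite{OP64}. Take any $\ell\ge\max\{N,3h+1\}$ that exceeds the number of variables in this basis, and fix $\mA=(A;\,+,\cdot)\in\var^{(\ell)}\mS$. Call a subsemigroup of $A$ \emph{wild} if it is not locally finite. By (S3), we have to show that $A$ is not wild.

\subsection{Wild and locally finite submonoids}
\label{subsec:ideals}

\begin{lemma}\label{lem:wild}
Every wild subsemigroup $T$ of $A$ has an idempotent $e$ such that $eTe$ is wild.
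\end{lemma}

\begin{proof}
Suppose not. By (S1) and (S2), the union of the ideals $TeT$ over all idempotents $e\in T$ is locally finite. By (S3), so is the semiring $R$ of finite sums of its elements.

Let $Y\subseteq T$ be finite. By the unavoidability of $\bz_N$ and Lemma~\ref{lem:expand1}, there is $k$ such that all products of $k$ elements of $Y$ lie in $R$. These finitely many products generate a finite semigroup $U$. Every product of elements of $Y$ is an element of $U^1$ followed by fewer than $k$ elements of $Y$. So $Y$ generates a finite semigroup, and $T$ is not wild.
\end{proof}

\begin{lemma}\label{lem:top}
A submonoid of $A$ whose identity element is its greatest element is locally finite.
\end{lemma}

\begin{proof}
We show by induction on $k$ that any $k$ elements $y_1,\dots,y_k$ generate a finite monoid; the case $k=0$ is trivial. Regard $(y_1\cdots y_k)^\omega=a_1\cdots a_{k\omega}$ as a word $\mathbf a$ in the generators, and let $a$ be its value, an idempotent. Deleting letters from a word cannot decrease its value. Every word is a subword of a power of $\mathbf a$, so its value is at least $a$. Hence each word having $\mathbf a$ as a subword has the value $a$.

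Any other word can be written as $\bv_1a_1\bv_2\cdots a_j\bv_{j+1}$, where $j<k\omega$ and the possibly empty word $\bv_i$ omits the letter $a_i$: match the letters of $\mathbf a$ greedily from the left. By the inductive hypothesis, such words take finitely many values.
\end{proof}

\begin{proposition}\label{prop:tame}
Every finitely generated submonoid $T$ of $A$ has an idempotent $e$ such that $eTe$ is locally finite.
\end{proposition}

\begin{proof}
Denote the identity element of $T$ by $1$. By \eqref{eq:u}, Lemma~\ref{lem:linear} applies to the semiring $1A1$, which contains $T$.

\smallskip
\emph{Step 1: a sequence of groups.} Since $T$ is countable, we can list its nonempty subsets of size less than $\ell$ as $Y_1,Y_2,\dotsc$ so that each appears infinitely often. Put $e_0:=1$. Given $e_{i-1}$, let $U_i$ be the semigroup generated by $Y_i\cup\{e_{i-1}\}$; it lies in a finite member of $\var\mS$. Take $k_i$ in the minimal ideal of $U_i$, and put $e_i:=(e_{i-1}k_ie_{i-1})^\omega$. Then $G_i:=e_iU_ie_i$ is a group. It is a homomorphic image of a subsemigroup, and hence of a subgroup, of a finite direct power of $S$. Thus $G_i\in\mathfrak G$.

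The map $t\mapsto e_ite_i$ is a homomorphism $U_i\to G_i$. Indeed, let $s,t\in U_i$, $a:=e_ise_i$, and $b:=e_ite_i$. Lemma~\ref{lem:linear}(i), applied to $a^{-1}s$ and $tb^{-1}$, gives $a^{-1}stb^{-1}\leqslant e_i$. By (S5) this is an equality, whence $e_iste_i=ab$.

\smallskip
\emph{Step 2: a finite quotient of $T$.} Write $s\sim t$ if $e_ise_i=e_ite_i$ for some $i$, and hence for all larger $i$. Any three elements of $T$ lie in $U_i$ for infinitely many $i$, so Step~1 shows that $\sim$ is a congruence. Let $\pi\colon T\to G$ be the quotient map. The subsemigroup of $G$ generated by $Y_i\pi$ is a homomorphic image of a subgroup of $G_i$. Thus any $\ell-1$ elements of the monoid $G$ generate, as a semigroup, a group from $\mathfrak G$. It follows that $G$ is a group, and $G\in\mathfrak G$ by the choice of $\ell$. Being finitely generated, $G$ is finite.

\smallskip
\emph{Step 3: one idempotent for all of $T$.} Let $X$ be a finite generating set of $T$. For $g\in G$, choose $r_g\in T$ with $r_g\pi=g$, taking $r_1:=1$, and put $\bar r_g:=r_{g^{-1}}$. The finitely many elements $r_g\bar r_g$ and $r_gx\bar r_{g(x\pi)}$, where $g\in G$ and $x\in X$, are $\sim$-related to $1$. So for $e:=e_i$ with $i$ large enough,
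\[
e\,r_g\bar r_g\,e=e\,r_gx\bar r_{g(x\pi)}\,e=e\quad\text{for all }g\in G,\ x\in X.
\]
We claim that $es\bar r_{s\pi}e\leqslant e$ for all $s\in T$. This is true for $s=1$. If it is true for $s$ and $g:=s\pi$, then Lemma~\ref{lem:linear}(ii) with $a=r_g$, $b=\bar r_g$, and $t=x\bar r_{g(x\pi)}$ shows that it is true for $sx$.

In particular, $s\leqslant e$ whenever $s\in eTe$ and $s\pi=1$. These elements form a monoid with identity element $e$, which is locally finite by Lemma~\ref{lem:top}. Now apply (S1) to the restriction of $\pi$ to $eTe$.
\end{proof}

\subsection{Descent}
\label{subsec:descent}
The idempotents provided by Lemma~\ref{lem:wild} and by Proposition~\ref{prop:tame} have opposite properties. We now locate a place where one kind turns into the other.

\begin{lemma}\label{lem:critical}
Every wild subsemigroup of $A$ contains a submonoid $T$ with elements $p,q,r$ such that $e:=pqr$ is idempotent, $eTe$ is wild, and $eTe\cap TprT$ is locally finite.
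\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wild}, the given subsemigroup contains a wild submonoid. In it, take a finite set $Y$ that generates an infinite monoid $T$ and is minimal with this property. Call an idempotent $e\in T$ \emph{wild} if $eTe$ is wild. By Lemma~\ref{lem:wild}, every wild subsemigroup of $T$ contains a wild idempotent. We say that $a$ \emph{divides} $e$ if $e\in TaT$.

Each element outside the ideal $\bigcap_{y\in Y}TyT$ lies in a monoid generated by a proper subset of $Y$. So this ideal has a finite complement and is wild by (S1). Hence some wild idempotent is divisible by all elements of $Y$.

Suppose that $T$ has no elements $p,q,r$ as required. Let $a$ and $b$ divide a wild idempotent $e$. Then $e=ee=pqr$ for some $p\in Ta$, $q\in T$, and $r\in bT$. By our assumption, $eTe\cap TprT$ is wild. A wild idempotent in it is divisible by $e$ and by $ab$. Induction on the length of a product of generators now shows that each $t\in T$ divides a wild idempotent that is also divisible by all elements of $Y$.

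However, Proposition~\ref{prop:tame} and (S2) give an idempotent $f$ with $TfT$ locally finite. If $f$ divides $e$, then $eTe\subseteq TfT$, so $f$ divides no wild idempotent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lf}]
Suppose that $W_1:=A$ is wild. For $i=1,\dots,h$, apply Lemma~\ref{lem:critical} to $W_i$, obtaining $T_i$ and $e_i=p_iq_ir_i$, and put
\[
W_{i+1}:=e_iT_ie_i,\qquad I_i:=W_{i+1}\cap T_ip_ir_iT_i.
\]
The semigroups $W_1\supseteq\dots\supseteq W_{h+1}$ are wild, and $I_i$ is a locally finite ideal of $W_{i+1}$. For $i\le j$ we have $I_iI_j\cup I_jI_i\subseteq I_i$. So $I_1\cup\dots\cup I_j$ is a semigroup with the ideal $I_1\cup\dots\cup I_{j-1}$. By (S1) and induction, $I:=I_1\cup\dots\cup I_h$ is locally finite.

Let $e_0$ be the identity element of $T_1$. By Lemma~\ref{lem:expand2}, each $t\in W_{h+1}$ satisfies
\[
t=te_h=\sum_{i=1}^ht\,\bc(p_i,q_i,r_i)\,e_h.
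\]
The $i$-th summand lies in $I_i$, because $t,e_h\in W_{i+1}$ and $\bc(p_i,q_i,r_i)\in T_ip_ir_iT_i$. Thus $W_{h+1}$ consists of finite sums of elements of $I$. By (S3) it is locally finite, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Pseudovarieties}
The finite members of $\var\mS$ form the \emph{pseudovariety generated by} $\mS$. Eilenberg and Sch\"utzenberger \cite{ES76} asked whether a finite algebra is finitely based whenever its pseudovariety is the class of finite models of finitely many identities. Sapir \cite{Sa88} confirmed this for semigroups.

\begin{corollary}\label{cor:ES}
If the pseudovariety generated by a finite \ais{} $\mS$ is defined by a finite set $\Sigma$ of identities, then $\mS$ is finitely based.
\end{corollary}

\begin{proof}
For all large $\ell$, the finite members of $\var^{(\ell)}\mS$ satisfy $\Sigma$ and therefore lie in $\var\mS$. Suppose that all Zimin words are minimal for $\mS$, and take $\mF(L)$ from Proposition~\ref{prop:RYZ}. Identifying all words of length greater than $k$ with $0$ yields a finite quotient of $\mF(L)$. These quotients lie in $\var\mS$, have a bounded number of generators, and have unbounded size. This is impossible in a locally finite variety.

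Hence Proposition~\ref{prop:lf} applies. For large $\ell$, the variety $\var^{(\ell)}\mS$ is locally finite, and so is generated by its finite members. Thus this finitely based variety equals $\var\mS$.
\end{proof}

The second paragraph of this proof is an observation attributed to McKenzie; see \cite{MSW08}.

\section{Aperiodic semirings}
\label{sec:aperiodic}

The \emph{Brandt semiring} $\mB=\{0,1,c,d,cd,dc\}$ has the multiplication determined by $cdc=c$, $dcd=d$, and $c^2=d^2=0$. Its greatest element is $0$, and the only other strict inequalities are $1<cd$ and $1<dc$. A finite \ais{} is \emph{aperiodic} if its subgroups are trivial. Its $\mathscr H$-classes are then singletons, and it satisfies $x^{\omega+1}\approx x^\omega$.

\begin{theorem}\label{thm:aperiodic}
A finite aperiodic \ais{} $\mS$ is \infb{} if and only if $\mB\in\var\mS$. In particular, this property is decidable for finite aperiodic \ais{}s.
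\end{theorem}

The `if' part holds because $\mB$ is \infb{} \cite{RYZ}. Decidability follows since one can effectively test whether a finite algebra lies in the variety generated by another.

For the rest of the section, $\mS$ is aperiodic and $\mB\notin\var\mS$. Let $M$ be the direct product of the semirings $fSf$ over all idempotents $f\in S$. It is a finite aperiodic member of $\var\mS$ with an identity element $1$. By Lemma~\ref{lem:local}(ii) and Theorem~\ref{thm:main}, it suffices to find a proper variant that lies below its Zimin word in $M$. The notation fixed in Section~\ref{sec:tools} is no longer in force.

\subsection{Inequalities in two variables}

\begin{lemma}\label{lem:noB}
There is a word $\bu(x,y)$, not a power of $yx$, such that $M$ satisfies $\bu\pq\mathbf D$, where $\mathbf D:=1+yx+\dots+(yx)^\omega$.
\end{lemma}

\begin{proof}
Suppose not, and consider polynomials in $x,y$ with the empty word allowed. Then $M$ satisfies $\mathbf U\pq\mathbf D$ exactly when all summands of $\mathbf U$ are nonnegative powers of $yx$, that is, when $\mathbf U(c,d)\leqslant dc$ in $\mB$. In $\mB$, the conditions $s\leqslant dc$, $ds\leqslant dc$, $sc\leqslant dc$, and $dsc\leqslant dc$ define the sets $\{1,dc\}$, $\{c\}$, $\{d\}$, and $\{1,cd\}$, which separate all six elements. Considering $\mathbf U$, $y\mathbf U$, $\mathbf Ux$, and $y\mathbf Ux$, we see that the function $M^2\to M$ induced by $\mathbf U$ determines $\mathbf U(c,d)$. These functions form a subsemiring of a direct power of $M$, which therefore maps homomorphically onto $\mB$. This contradicts $\mB\notin\var\mS$.
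\end{proof}

The word $yx\,\bu\,yx$ is not alternating, whereas all summands of $yx\,\mathbf D\,yx$ are. Interchanging $x$ and $y$ if necessary, we see that Lemma~\ref{lem:linear} applies to $M$.

The next lemma is modelled on Cano G\'omez and Pin's study \cite{CP04} of the largest positive variety of languages omitting $(ab)^*$, where mutually inverse elements and minimal ideals play a similar role.

\begin{lemma}\label{lem:run}
There is a word $\br(x,y)=x^{k_1}yx^{k_2}\cdots yx^{k_\nu}$ with $k_1,\dots,k_\nu\in\{0,2\}$ such that, for all $x,y\in M$ with $yxy=y$ and all $k\in\{0,1,2\}$,
\[
yx^ky\,\br(x,y)\,y\leqslant y\quad\text{and}\quad y\,\br(x,y)\,yx^ky\leqslant y.
\]
In particular, $y\,\br(x,y)\,y\leqslant y$.
\end{lemma}

\begin{proof}
Let $(a,b)$ range over the pairs in $M$ with $aba=a$ and $bab=b$, and write $e:=ba$. For a possibly empty word $\bv$ in two letters, let $\bv[a,b]$ be the element $\bv(eae,ebe)$ of the monoid $eMe$. Let $\Omega$ consist of those $\bv$ for which $\bv[a,b]\leqslant ba$ for all $(a,b)$. Inserting a member of $\Omega$ anywhere into a member of $\Omega$ gives a member of $\Omega$.

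The set $\Omega$ is closed under interchanging the two letters. Indeed, put $f:=ab$. The map $t\mapsto bta$ is an order-preserving monoid homomorphism $fMf\to eMe$ that sends $fbf$ to $ebe$ and $faf$ to $eae$. So $\bv[b,a]\leqslant f$ implies $\bv(ebe,eae)\leqslant e$.

Further, $\Omega$ contains a nonempty word. By Lemma~\ref{lem:noB}, $e\,\bu(a,b)\,e\leqslant e$. Since $a=ae$ and $b=eb$, we may insert $e$ between any two adjacent letters of $\bu(a,b)$ that do not form the factor $ba$. This expresses $e\,\bu(a,b)\,e$, uniformly in $(a,b)$, as a product of factors $eae$, $ebe$, and $e\,ba\,e=e$. Not all of them are of the third kind, because $\bu$ is not a power of $yx$.

Consequently, each letter begins some member of $\Omega$ and ends some member of $\Omega$. By repeated insertion, each word is a prefix of a member of $\Omega$ and a suffix of a member of $\Omega$.

Write $\bv\equiv\bv'$ if $\bv[a,b]=\bv'[a,b]$ for all $(a,b)$. The quotient of the free monoid by $\equiv$ is finite and aperiodic. Let $\bv_0$ be a word of length $\nu\ge2$ representing an element of its minimal ideal. If $\bv$ has $\bv_0$ as a factor, choose $\bs,\bp$ with $\bv\bs,\bp\bv\in\Omega$. The minimal ideal is a rectangular band, so $\bv\equiv\bv\bs\bp\bv$, and therefore $\bv\in\Omega$.

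Finally, given $yxy=y$, take $a:=xyx$ and $b:=y$. Then $ebe$, $e$, and $eae$ equal $yx^kyx$ for $k=0$, $1$, and $2$, respectively. Let $k_i$ be 2 or 0 according as the $i$-th letter of $\bv_0$ stands for $eae$ or for $ebe$. Apply $\bv[a,b]\,y\leqslant ey=y$ to $\bv_0$ and to its extensions by one letter on either side.
\end{proof}

\subsection{Patterns}
Put $\bg_n:=\bz_{3n+1}$ for $n\ge0$. Writing $x',x'',x'''$ for $x_{3n+2},x_{3n+3},x_{3n+4}$, we have
\[
\bg_{n+1}=\bg_nx'\,\underline{\bg_n}\,x''\bg_nx'\bg_n\;x'''\;\bg_nx'\,\underline{\bg_n}\,x''\bg_nx'\bg_n.
\]
We single out $2^n$ occurrences of $x_1$ in $\bg_n$, called \emph{sites}. The only letter of $\bg_0$ is a site, and the sites of $\bg_{n+1}$ are those of the two underlined copies of $\bg_n$. An \emph{$n$-pattern} is a variant of $\bg_n$ with exponents from $\{0,1,2\}$ at the sites and exponent 1 elsewhere. For $m>n$, an $m$-pattern is obtained from $\bg_m$ by replacing $2^{m-n}$ specified copies of $\bg_n$ with arbitrary $n$-patterns, its \emph{$n$-blocks}.

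Let $\varphi$ assign values in $M$ to all variables, and put $x:=x_1\varphi$. For a site $j$ of $\bg_n$, let $p_j$ and $s_j$ be the values of the parts of $\bg_n$ before and after it. An $n$-pattern $\bv$ is \emph{good} for $\varphi$ if for each site $j$ there is $t\in M$ with
\begin{equation}\label{eq:good}
txt=t,\qquad p_jxt=p_j,\qquad txs_j=s_j,\qquad \bv\varphi\leqslant p_j\,\br(x,t)\,s_j.
\end{equation}
By Lemma~\ref{lem:run}, a good pattern satisfies
\begin{equation}\label{eq:below}
\bv\varphi\leqslant p_jx\cdot t\,\br(x,t)\,t\cdot xs_j\leqslant p_jxtxs_j=\bg_n\varphi.
\end{equation}
Hence \emph{an $m$-pattern all of whose $n$-blocks are good is good}: use \eqref{eq:good} for the block containing a given site and \eqref{eq:below} for the other blocks.

We say that $\varphi$ \emph{jumps} at $i$ if $\bg_i\varphi\ne\bg_{i+1}\varphi$. By (S4) and aperiodicity, each jump is a strict descent in the $\mathscr J$-order. So $\varphi$ has fewer than $|M|$ jumps.

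\begin{lemma}\label{lem:calm}
Let $m>n$, and suppose that $\varphi$ has no jumps in the interval $[n,m)$.

\emph{(i)} If $2^{m-n}\ge2^n\nu$, then some $m$-pattern is good for $\varphi$.

\emph{(ii)} An $m$-pattern is good for $\varphi$ if $\omega$ consecutive $n$-blocks of it are equal to one pattern $\bv$ that is good for $\varphi$.
\end{lemma}

\begin{proof}
Put $z:=\bg_n\varphi=\bg_m\varphi$. By (S4), $z(x_i\varphi)z=z$ for $3n+1<i\le3m+1$. So $y:=(x''\bg_nx')\varphi$ satisfies $yzy=y$, $zy=z(x'\varphi)$, and $yz=(x''\varphi)z$. Put $e:=yz$, and for an $n$-pattern $\bw$ put $[\bw]:=y(\bw\varphi)yz\in eMe$. Then $[\bg_n]=e$. Each $n$-block is preceded by $\bg_nx'$ and followed by $x''\bg_n$. Therefore the $m$-pattern with $n$-blocks $\bw_1,\dots,\bw_q$ has the value
\begin{equation}\label{eq:value}
zy(\bw_1\varphi)y\cdots y(\bw_q\varphi)yz=z[\bw_1]\cdots[\bw_q].
\end{equation}
For a site $j$ of $\bg_n$, put $\lambda_j:=yp_j$, $\mu_j:=s_jyz$, and $y_j:=\mu_j\lambda_j=s_jyp_j$. Then
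\[
\lambda_jx\mu_j=e,\qquad\lambda_jxy_j=e\lambda_j=\lambda_j,\qquad y_jx\mu_j=\mu_je=\mu_j,\qquad y_jxy_j=y_j.
\]

(i) Take $\nu$ consecutive blocks that have the exponents $k_1,\dots,k_\nu$ at the site $j$ and exponent 1 elsewhere. Their contribution to \eqref{eq:value} is $\lambda_j\br(x,y_j)\mu_j$, which is at most $e$ by the computation in \eqref{eq:below}. Form an $m$-pattern with one such run for each $j$, its remaining blocks being $\bg_n$. Its value is at most $z\lambda_j\br(x,y_j)\mu_j$ for every $j$. If a site of $\bg_m$ is the site $j$ of its block, then the parts of $\bg_m$ before and after it have the values $z\lambda_j$ and $\mu_j$. Thus \eqref{eq:good} holds with $t=y_j$.

(ii) The idempotent $g:=[\bv]^\omega$ satisfies $g\leqslant[\bv]\leqslant e$. We claim that
\begin{equation}\label{eq:absorb}
[\bw]g\leqslant g\quad\text{and}\quad g[\bw]\leqslant g\quad\text{for every $n$-pattern }\bw.
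\end{equation}
Granting this, \eqref{eq:value} shows that the value of the given $m$-pattern is at most $zg$. This is the value of the good $m$-pattern all of whose blocks equal $\bv$, and (ii) follows.

We prove the first inequality in \eqref{eq:absorb} by induction on the number of exponents in $\bw$ that differ from 1. If there are none, then $[\bw]=e$. Otherwise, let $k$ be the leftmost such exponent, let $j$ be its site, and write $\lambda:=\lambda_j$, $\mu:=\mu_j$. Then $[\bw]=\lambda x^k\sigma$, where $\sigma$ is the value of the rest of $\bw$ multiplied by $yz$. The inductive hypothesis gives $\lambda x\sigma g\leqslant g\leqslant e$. Take $t$ from \eqref{eq:good} for $\bv$ and $j$, so that $\lambda xt=\lambda$ and $g\leqslant\lambda\br(x,t)\mu$. We linearize once more, putting
\[
t':=\sigma g\lambda,\qquad\tau:=y_j+t+t',\qquad\beta:=\tau(x\tau)^\omega.
\]
Then $\beta x\beta=\beta$. Moreover, $y_j,t,t'\leqslant\beta$, because $y_jxy_j=y_j$, $txt=t$, and $t'xy_j=t'$.

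We have $\lambda x\tau x\mu=e+e+\lambda x\sigma g=e$. Apply Lemma~\ref{lem:linear}(ii) with $a=\lambda$ and $b=x\mu$ to the elements $\lambda(x\tau)^i$ and $x\tau x\mu$. By induction on $i$, this gives $\lambda(x\tau)^ix\mu\leqslant e$ for all $i$, and so $\lambda x\beta x\mu\leqslant e$. Now Lemma~\ref{lem:run} yields
\begin{align*}
\lambda x^kt'\,\br(x,t)\,\mu&=\lambda x\cdot y_jx^kt'\,\br(x,t)\,y_j\cdot x\mu\\
&\leqslant\lambda x\cdot\beta x^k\beta\,\br(x,\beta)\,\beta\cdot x\mu\leqslant\lambda x\beta x\mu\leqslant e.
\end{align*}
Hence $[\bw]g=[\bw]g\cdot g\cdot g\leqslant\lambda x^k\sigma g\cdot\lambda\br(x,t)\mu\cdot g\leqslant eg=g$.

The second inequality in \eqref{eq:absorb} is symmetric. Take the rightmost exponent $k\ne1$, write $[\bw]=\sigma x^k\mu$, put $t':=\mu g\sigma$, and use the second inequality of Lemma~\ref{lem:run}.
\end{proof}

\subsection{One pattern for all substitutions}

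\begin{lemma}\label{lem:robust}
For all $k,n\ge0$, there are $m>n$ and an $m$-pattern other than $\bg_m$ that is good for every substitution with at most $k$ jumps in $[n,m)$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, choose $n'>n$ with $2^{n'-n}\ge2^n\nu$. For large $m$, take an $m$-pattern whose $n'$-blocks include $\omega$ consecutive copies of every $n'$-pattern. It has the required property by Lemma~\ref{lem:calm}(i) on $[n,n')$ and Lemma~\ref{lem:calm}(ii) on $[n',m)$.

Assume the statement for $k$. Take an $m_1$-pattern $\bv_1$ that serves for an interval $[n,m_1)$ and an $m_2$-pattern $\bv_2$ that serves for an interval $[m_1,m_2)$. Let $\bv_1'$ be the $m_2$-pattern all of whose $m_1$-blocks equal $\bv_1$; it is good whenever $\bv_1$ is. Choose $m$ with $2^{m-m_2}\ge2\omega$. Let $\bv$ be the $m$-pattern whose $m_2$-blocks equal $\bv_1'$ in the first half and $\bv_2$ in the second half.

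Suppose that $\varphi$ has at most $k+1$ jumps in $[n,m)$. If one of them lies in $[m_2,m)$, then each of $[n,m_1)$ and $[m_1,m_2)$ contains at most $k$ jumps. So all $m_2$-blocks of $\bv$ are good, and $\bv$ is good. If none lies in $[m_2,m)$, then at least one of the two earlier intervals contains at most $k$ jumps. So $\bv_1'$ or $\bv_2$ is good, and $\bv$ is good by Lemma~\ref{lem:calm}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aperiodic}]
Lemma~\ref{lem:robust} with $k=|M|$ gives a proper variant $\bv$ of a Zimin word $\bg_m$ that is good for all substitutions. By \eqref{eq:below}, $M$ satisfies $\bv\pq\bg_m$, as required.
\end{proof}

\section{Direct products}
\label{sec:product}

The finite semigroups that are not \infb{} are closed under finite direct products; see \cite{Vo01}. We show that \ais{}s behave differently, and that aperiodicity cannot be dropped from Theorem~\ref{thm:aperiodic}.

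The order-preserving maps of the chain $0<1<2<3<4$ that fix $0$ form an aperiodic \ais{} under pointwise maximum and composition. We encode a map by the images of $1,2,3,4$. Let $\mN$ be the subsemiring generated by $\alpha:=3444$ and $\beta:=0012$. The products of the generators are
\[
0000,\ 0012,\ 0022,\ 1222,\ 2222,\ 0034,\ 0044,\ 3444,\ 4444,
\]
and taking sums adds four more maps. The 13 elements of $\mN$ are of three kinds:
\begin{itemize}
\item[(a)] $0000$, $0012$, $0022$, whose squares equal the zero map $0000$;
\item[(b)] $1222$, $2222$, $0034$, $0044$, which are idempotents $t$ with $t\alpha^2t=t\alpha t$;
\item[(c)] $1234$, $2234$, $1244$, $2244$, $3444$, $4444$, which are at least the identity map and, except for $\alpha$, are idempotent.
\end{itemize}
Let $\mG$ be the symmetric group of degree 3 with a zero adjoined, the sum of any two distinct elements being this zero. It is a 7-element \ais.

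\begin{proposition}\label{prop:product}
Neither $\mN$ nor $\mG$ is \infb. Their direct product is \infb, although $\mB\notin\var(\mN\times\mG)$.
\end{proposition}

\begin{proof}
The semiring $\mG$ satisfies $x^7\approx x$, so it is not \infb{} by Theorem~\ref{thm:main}. The semiring $\mN$ satisfies
\begin{equation}\label{eq:N}
xy\,x^2y^2\,xy\pq(xy)^3+(xy)^6.
\end{equation}
Indeed, if the value of $x$ or $y$ is of kind (a), the lower side is $0000$. If both values are of kind (c), it is at most $(xy)^6$. Otherwise, either both values are idempotent, or one is $\alpha$ and the other is of kind (b); in both cases the lower side equals $(xy)^3$.

Raising both sides of \eqref{eq:N} to the sixth power gives an inequality that holds in $\mG$ too. For if $x$ or $y$ is zero, the upper side is the greatest element of $\mG$; if not, both the lower side and the summand $(xy)^{36}$ of the upper side equal $1$. This inequality fails in $\mB$ at $x=c$, $y=d$. Hence $\mB\notin\var(\mN\times\mG)$, and $\mN$ is not \infb{} by Theorem~\ref{thm:aperiodic}.

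Suppose that some Zimin word is not minimal for $\mN\times\mG$. Since this semiring has an identity element, Lemma~\ref{lem:local}(ii) gives a proper variant $\bw$ of some $\bz_n$ such that $\bw\pq\bz_n$ holds in both factors. Let $k_1,\dots,k_{2^{n-1}}$ be its exponents. Let $v_j\in\mathbb F_2^{n-1}$ record the parities of the numbers of occurrences of $x_2,\dots,x_n$ before the $j$-th occurrence of $x_1$ in $\bz_n$. By induction on $n$, the $v_j$ list each vector of $\mathbb F_2^{n-1}$ exactly once.

For $\epsilon=(\epsilon_2,\dots,\epsilon_n)\in\mathbb F_2^{n-1}$, send $x_1$ to a 3-cycle and $x_i$ to $\tau^{\epsilon_i}$, where $\tau$ is a fixed transposition. The values of $\bw$ and $\bz_n$ in $\mG$ are equal by (S5), which means that
\[
\sum_j(-1)^{\epsilon\cdot v_j}(k_j-1)\equiv0\pmod3.
\]
The matrix $H=\bigl((-1)^{\epsilon\cdot v_j}\bigr)$ satisfies $HH^{\mathsf T}=2^{n-1}I$ and so is invertible modulo~3. Thus $k_j\equiv1\pmod3$ for all $j$. In particular, all $k_j\ge1$, and some $k_j\ge2$.

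Now send $x_1$ to $\alpha$ and the other variables to $\beta$. The value of $\bz_n$ is $\alpha$, which maps 1 to 3. The value of $\bw$ maps 1 to 4, because $\alpha\beta$ fixes 1, $\alpha^k$ maps 1 to 4 for $k\ge2$, and $\beta\alpha^k$ fixes 4 for $k\ge1$. So $\bw\pq\bz_n$ fails in $\mN$, a contradiction. By Theorem~\ref{thm:main}, $\mN\times\mG$ is \infb.
\end{proof}

\section{Related results and open questions}
\label{sec:conclusion}

\subsection{Semirings vs.\ ordered semigroups}
By Theorem~\ref{thm:main}, whether a finite \ais{} is \infb{} depends only on the inequalities between words that it satisfies. For instance, $\overline{\mathcal A_2^1}$ satisfies $x^2\pq x$, and this alone recovers the result of \cite{RYZ} that it is not \infb.

Let $L_\infty$ be the set of all factors of Zimin words. By \cite[Theorem~1.2]{RYZ}, all Zimin words are minimal for $\mS$ exactly when $\mF(L_\infty)\in\var\mS$. So a finite \ais{} is \infb{} if and only if its variety contains this one countable semiring.

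\subsection{Open problems}
1. Is it decidable whether an arbitrary finite \ais{} is \infb? We have proved this only in the aperiodic case. Minimality of a given $\bz_n$ can be tested, since the words in $x_1,\dots,x_n$ lying below it form an effectively constructible regular language. What is missing is a computable bound on the least $n$ for which $\bz_n$ is not minimal, when such an $n$ exists.

2. For which finite groups does Theorem~\ref{thm:aperiodic} remain true when they are allowed as subgroups? Proposition~\ref{prop:product} excludes the symmetric group of degree 3. We do not know the answer even for the group of order~2.

\end{document}
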